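\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\g{{\sf g}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf A short proof of Uchiyama's theorem on\\ one dimensional random walks killed on a finite set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm\noindent
{\it running head}: a short proof for walks killed on a finite set

\vskip2mm\noindent
{\it key words}: killed random walk; local limit theorem; Green function; Tanaka formula; reflection principle

\vskip2mm\noindent
{\it AMS Subject classification (2020)}: Primary 60G50, Secondary 60J45.

\begin{abstract}
For an irreducible random walk on $\Z$ with mean zero and finite variance, killed on a finite set $A$, Uchiyama found the asymptotic form of the transition probability $p_A^n(x,y)$ uniformly for $-M\le x,y\le M\sqrt n$. We derive his theorem, with no additional hypothesis, directly from Gnedenko's local limit theorem. No earlier asymptotic result for walks killed at a point or on a half line is used, nor any overshoot estimate or invariance principle. All the regimes of the theorem are read off from a single formula, which is valid uniformly for all $x$ and $y$.
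\end{abstract}

\begin{center}{\sc Contents}\end{center}

1.\, Introduction and main results

2.\, Preliminaries on the walk without killing

3.\, The Green function and moments of the killed walk

4.\, An approximate reflection principle

5.\, Proofs of Theorems 1 and 2

References

\section{Introduction and main results}

The subject of this note is the large time behaviour of a random walk on $\Z$ that is killed on a finite set $A$. For walks with mean zero and finite variance, Kesten \cite{K} determined the asymptotic form of the transition probability when $A$ is a single point and the space variables are fixed. Uchiyama made this result uniform in the space variables in \cite{U1}, and extended it to all finite sets in \cite[Theorem 1]{U}. We give a new proof of the last theorem.

The proof in \cite{U}, the only one we know of, starts from the uniform estimates for $A=\{0\}$, obtained by Fourier analysis in \cite{U1} and \cite{U2}. It transfers them to a general $A$ by means of the potential function, escape probabilities and overshoot estimates, and it treats three ranges of $(x,y)$ in turn. The proof below needs none of these ingredients. It handles all sets $A$, including $\{0\}$, and all three ranges at once.

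Let $S_n=S_0+X_1+\cdots+X_n$, where the $X_j$ are independent copies of an integer-valued variable $X$. We assume that the walk is irreducible on $\Z$ and that
$$EX=0,\qquad 0<\sigma^2:=EX^2<\infty .$$
Write $P_x$ and $E_x$ when $S_0=x$, put $p^n(z)=P_0[S_n=z]$, and let $\nu$ be the period, that is, the g.c.d.\ of $\{n\ge1:p^n(0)>0\}$. Fix a finite non-empty set $A\subset\Z$ and define
$$T=\inf\{n\ge1:S_n\in A\},\qquad p_A^n(x,y)=P_x[S_n=y,\ T>n],$$
$$g_A(x,y)=\sum_{n\ge0}p_A^n(x,y),\qquad g_A^\pm(x)=\lim_{y\to\pm\infty}g_A(x,y).$$
The existence of these limits is classical \cite[Theorem 30.1]{S}; it also follows from our argument (Remark 2). A hat marks objects belonging to the dual walk, whose increment is $-X$. Thus $\widehat g_A^{\,\pm}(y)=g_{-A}^{\mp}(-y)$. Put
$$\Gamma(x,y)=g_A^+(x)\,\widehat g_A^{\,+}(y)+g_A^-(x)\,\widehat g_A^{\,-}(y),\qquad
\g_t(u)=\frac{e^{-u^2/2\sigma^2t}}{\sqrt{2\pi\sigma^2t}} .$$

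\begin{Thm}[Uchiyama \cite{U}]\label{thm1}
Let $M\ge1$, $x\in\Z$ and $y\in\Z\setminus A$.

{\rm (i)} As $n\to\infty$ and $(|x|\wedge|y|)/\sqrt n\to0$,
\begin{equation}\label{eq1}
p_A^n(x,y)=\frac{\sigma^2\,\Gamma(x,y)}{2n}\,p^n(y-x)\{1+o(1)\}
\end{equation}
uniformly over the pairs with $-M\le x,y\le M\sqrt n$ and $\Gamma(x,y)\ne0$. For the pairs with $\Gamma(x,y)=0$ one has $p_A^n(x,y)<Ce^{-\lambda n}$, where $C,\lambda>0$ depend only on $A$ and the law of $X$.

{\rm (ii)} As $x\wedge y\wedge n\to\infty$,
\begin{equation}\label{eq2}
p_A^n(x,y)=\nu\,[\g_n(y-x)-\g_n(y+x)]\{1+o(1)\}
\end{equation}
uniformly over the pairs with $x\vee y<M\sqrt n$ and $p^n(y-x)>0$.
\end{Thm}

Both parts will be deduced from one formula. To state it, put
\begin{equation}\label{Phi}
\Phi_t(u,v)=\frac{\g_t(v-u)-\g_t(v+u)}{uv}=\g_t(v-u)\,\frac{1-e^{-2uv/\sigma^2t}}{uv},
\end{equation}
where the last fraction is read as $2/(\sigma^2t)$ if $uv=0$. This function is positive and continuous on $\R^2$. The variable $X$ is concentrated on one residue class $b+\nu\Z$. We set $\chi_n(z)=\nu$ if $z\equiv nb \pmod\nu$, and $\chi_n(z)=0$ otherwise. Finally, $\br x=1+|x|$.

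\begin{Thm}\label{thm2}
As $n\to\infty$, uniformly for all $x\in\Z$ and $y\in\Z\setminus A$,
\begin{equation}\label{main}
p_A^n(x,y)=\frac{\sigma^4}4\,\chi_n(y-x)\,\Gamma(x,y)\,\Phi_n(x,y)+o\bigg(\frac{\br x\br y}{n^{3/2}}\bigg).
\end{equation}
\end{Thm}

{\sc Remark 1.} (a) Several devices used below are known from work on half lines and cones. Cutting the path into three pieces and reversing the last one is the method of Denisov and Wachtel \cite{DW}, who also construct the harmonic function as a limit of expectations for the killed walk. Grama and Xiao \cite{GX} use this method to obtain, for a half line and under a moment of order $2+\delta$, a formula of the same kind as (\ref{main}). In these works the outer pieces are evaluated by a limit theorem for the conditioned walk. Here the outer pieces are short and the killing is retained in the middle one, so that only their first moments have to be evaluated.

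(b) Subtracting the first entrance decompositions at a point and at its mirror image, for a walk that need not be symmetric, is done for distribution functions on a half line by Denisov, Tarasov and Wachtel \cite{DTW}; see also \cite[Sections 2 and 3]{DW2}. Identity (\ref{tanaka}) is a discrete form of Tanaka's formula. The tail bound in (\ref{tail}) is known (see Vysotsky \cite{V}), and the reason for the exponential bound in Theorem \ref{thm1} is the one given in \cite[Remark 1(c)]{U}. Everything we need of these is proved below.

(c) When $xy<0$ and $|x|\wedge|y|\to\infty$, a case outside Theorem \ref{thm1}, formula (\ref{main}) gives only $p_A^n(x,y)=o(|xy|n^{-3/2})$. The refinements for this case in \cite[Section 6]{U} are not treated here.

\vskip2mm
The idea of the proof is as follows. Write $t_\pm=(\pm t)\vee0$. Brownian motion of variance $\sigma^2$ killed at the origin has the transition density
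\begin{equation}\label{q}
q_t(u,v)=(u_+v_++u_-v_-)\,\Phi_t(u,v).
\end{equation}
Reflection shows that $p_A^n$ is approximated by $\chi_nq_n$ with an absolute error $o(n^{-1/2})$. We use this crude estimate on the time interval $[\e n,(1-\e)n]$. The walk must also survive the two outer intervals, and this improves the error to the one in (\ref{main}). During those intervals $\Phi$ hardly changes, so by (\ref{q}) they contribute only through the first moments $E_x[(S_m)_\pm;T>m]$, $m\approx\e n$, and their duals. By Tanaka's formula these moments converge to $\frac12\sigma^2g_A^\pm(x)$.

Section 2 recalls the local limit theorem. The moments are studied in Section 3 and the reflection argument is given in Section 4. The two are combined in Section 5. Constants $C$ and $c$ are positive, may change from line to line, and depend only on $A$ and the law of $X$. Every result applies equally to the dual walk.

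\section{Preliminaries on the walk without killing}

Gnedenko's local limit theorem \cite[\S49]{GK} states that, uniformly in $z\in\Z$,
\begin{equation}\label{llt}
p^n(z)=\chi_n(z)\{\g_n(z)+o(n^{-1/2})\}\qquad(n\to\infty).
\end{equation}
(It is usually stated with the maximal span of $X$, which equals $\nu$ for an irreducible walk.) In particular
\begin{equation}\label{sup}
p^n(z)\le C/\sqrt{n+1}\qquad(n\ge0,\ z\in\Z).
\end{equation}

\begin{lem}\label{mirror}
If $|u|\to\infty$ while $u+u'$ stays bounded and $u\equiv u'\pmod\nu$, then
$$\sup_{k\ge0}|p^k(u)-p^k(u')|=o(1/|u|).$$
\end{lem}

\begin{proof}
Divide the $k$ increments into two groups of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. If the total is $u$, one of the groups has a sum of modulus at least $|u|/2$. Chebyshev's inequality for this group and (\ref{sup}) for the other give $p^k(u)\le C\sqrt k/u^2$. So for $k\le\e u^2$ both probabilities are at most $C\sqrt\e/|u|$. For $k>\e u^2$ their difference is $o(k^{-1/2})=o(1/|u|)$ by (\ref{llt}), since $\g_k$ is even and $|\g_k'|\le C/k$. As $\e>0$ is arbitrary, the lemma follows.
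\end{proof}

We also need bounds on $\Phi$. Carrying out the two integrations shows that
$$\Phi_t(u,v)=-\frac12\int_{-1}^1\!\int_{-1}^1\g_t''(\alpha u+\beta v)\,d\alpha\,d\beta .$$
Hence, on the whole of $\R^2$,
\begin{equation}\label{lip}
\Phi_t\le Ct^{-3/2},\qquad|\partial_u\Phi_t|+|\partial_v\Phi_t|\le Ct^{-2},\qquad|\partial_t\Phi_t|\le Ct^{-5/2}.
\end{equation}

\section{The Green function and moments of the killed walk}

\subsection{Upper bounds}

Reading a path backwards we see that for $y\notin A$,
\begin{equation}\label{dual}
p_A^n(x,y)=\begin{cases}\widehat p_A^{\,n}(y,x)&\text{if }x\notin A,\\
\widehat P_y[T=n,\ S_n=x]&\text{if }x\in A.\end{cases}
\end{equation}
For $y\in A$ we have $g_A(x,y)=\delta_{x,y}$. Thus $g_A(x,y)\le1$ whenever $x$ or $y$ belongs to $A$. The Markov property gives
\begin{equation}\label{super}
g_A(x,y)\ge p_A^k(x,z)\,g_A(z,y)\qquad(k\ge0;\ x,y,z\in\Z).
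\end{equation}

\begin{lem}\label{bounds}
For $x,y\in\Z$ and $n\ge1$,
\begin{gather}
g_A(x,y)\le C(\br x\wedge\br y),\label{green}\\
P_x[T>n]\le C\br x/\sqrt n,\qquad E_x[(S_n-x)^2;T>n]\le C\br x\sqrt n,\label{tail}\\
p_A^n(x,y)\le C(\br x\wedge\br y)/n\qquad\text{if }x,y\notin A.\label{crude}
\end{gather}
\end{lem}

\begin{proof}
Let $e=\pm1$. A shortest path from $0$ to $e$ does not return to $0$, so $p_{\{0\}}^k(0,e)>0$ for some $k$. Since $g_{\{0\}}(0,y)\le1$, inequality (\ref{super}) gives $g_{\{0\}}(e,y)\le C$ for all $y$. By translation, the walk started anywhere visits $y$ at most $C$ times on average before it hits a prescribed neighbour of its starting point. Now let $x,y\notin A$ and fix $\xi\in A$. Starting from $x$, wait until the walk hits the next site in the direction of $\xi$, then the site after that, and so on. After $|x-\xi|$ such stages the walk is at $\xi$. Hence $g_A(x,y)\le C|x-\xi|$, and by (\ref{dual}) also $g_A(x,y)\le C|y-\xi|$. This proves (\ref{green}).

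Put $L=E_x[T\wedge n]$. By Wald's identity, for $k\le n$,
$$E_x[(S_k-x)^2;T>k]\le E_x[(S_{k\wedge T}-x)^2]\le\sigma^2L .$$
Take $r=\sigma\sqrt{2n}$ and distinguish whether $|S_k-x|\le r$ or not. Chebyshev's inequality and (\ref{green}) give
$$L=\sum_{k=0}^{n-1}P_x[T>k]\le\sum_{|z-x|\le r}g_A(x,z)+\frac{n\sigma^2L}{r^2}\le C\br x\sqrt n+\frac L2 .$$
Thus $L\le C\br x\sqrt n$. As $P_x[T>n]\le L/n$, both parts of (\ref{tail}) follow.

Finally $p_A^n(x,y)\le P_x[T>\lceil n/2\rceil]\,\sup_zp^{\lfloor n/2\rfloor}(z)\le C\br x/n$, and (\ref{dual}) gives the same bound with $\br y$.
\end{proof}

\subsection{The functions $g_A^\pm$ as limits of first moments}

Define
$$h_n^\pm(x)=E_x[(S_n)_\pm;\,T>n].$$

\begin{lem}\label{moments}
There is a non-decreasing function $\rho$, with $\rho(r)=o(r)$ as $r\to\infty$, such that
\begin{equation}\label{h1}
|h_n^\pm(x)-x_\pm|\le\rho(\br x\wedge\sqrt n\,)\qquad(x\in\Z,\ n\ge1).
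\end{equation}
Moreover
\begin{align}
h_n^\pm(x)&=\tfrac12\sigma^2g_A^\pm(x)+o(\br x)&&\text{as $n\to\infty$, uniformly in $x$},\label{h2}\\
\tfrac12\sigma^2g_A^\pm(x)&=x_\pm+o(|x|)&&\text{as $|x|\to\infty$}.\label{h3}
\end{align}
\end{lem}

\begin{proof}
Since $EX=0$, we may define, for $u\in\Z$,
$$\kappa(u)=E(u+X)_+-u_+=E(u+X)_--u_- .$$
Using the first expression for $u\le0$ and the second for $u\ge1$, we find
$$\kappa\ge0,\qquad\sum_u\kappa(u)=\tfrac12E[X(X+1)]=\tfrac12\sigma^2 .$$
A step from $z$ increases $(S-y)_\pm$ by $\kappa(z-y)$ on average. Summing over the steps up to time $n\wedge T$ gives
\begin{equation}\label{tanaka}
E_x[(S_{n\wedge T}-y)_\pm]=(x-y)_\pm+\sum_z\kappa(z-y)\sum_{k=0}^{n-1}p_A^k(x,z).
\end{equation}

First take $y=0$. The left side differs from $h_n^\pm(x)$ by at most $\max_{\xi\in A}|\xi|$. The inner sum is at most $C(\br z\wedge\br x\wedge\sqrt n)$ by (\ref{green}) and (\ref{sup}). So (\ref{h1}) holds with
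$$\rho(r)=C+C\sum_z\kappa(z)(\br z\wedge r),$$
and $\rho(r)/r\to0$ by dominated convergence.

Next fix $x$ and any $y\ge x\vee\max A$, and take the upper sign. Then $(x-y)_+=0$. The left side of (\ref{tanaka}) equals $E_x[(S_n-y)_+;T>n]$, which differs from $h_n^+(x)$ by at most $|y|P_x[T>n]$. Letting $n\to\infty$ we obtain
\begin{equation}\label{conv}
\lim_{n\to\infty}h_n^+(x)=\sum_u\kappa(u)\,g_A(x,y+u)\qquad(y\ge x\vee\max A).
\end{equation}
Since $g_A(x,\cdot)$ is bounded, the right side tends to $\frac12\sigma^2g_A^+(x)$ as $y\to\infty$. The lower sign is treated in the same way, with $y\le x\wedge\min A$ and $y\to-\infty$. Thus $h_n^\pm(x)\to\frac12\sigma^2g_A^\pm(x)$ for each $x$.

Letting $n\to\infty$ in (\ref{h1}) now gives $|\frac12\sigma^2g_A^\pm(x)-x_\pm|\le\rho(\br x)$, hence (\ref{h3}). It also follows that $|h_n^\pm(x)-\frac12\sigma^2g_A^\pm(x)|\le2\rho(\br x)$ for all $n$. For any $\e>0$ this is below $\e\br x$ outside a finite set of $x$, so pointwise convergence implies (\ref{h2}).
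\end{proof}

{\sc Remark 2.} The existence of $g_A^+$ was not used in deriving (\ref{conv}), and can be recovered from it. We have $\kappa(u+1)-2\kappa(u)+\kappa(u-1)=P[X=-u]-\delta_{u,0}$, so that
$$\sum_u\kappa(u)e^{-iu\theta}=\frac{1-Ee^{i\theta X}}{2-2\cos\theta}\qquad(0<|\theta|\le\pi).$$
This is non-zero by irreducibility, and the value at $\theta=0$ is $\sigma^2/2$. By Wiener's lemma $\kappa$ has a summable convolution inverse. The right side of (\ref{conv}) is a bounded function of $y\in\Z$ that is constant for large $y$, so $g_A(x,y)$ converges as $y\to\infty$. The same applies to $g_A^-$.

\section{An approximate reflection principle}

By (\ref{Phi}) and (\ref{q}), $q_n(x,y)$ equals $\g_n(y-x)-\g_n(y+x)$ if $xy>0$, and vanishes otherwise.

\begin{lem}\label{reflect}
As $n\to\infty$, uniformly for $x,y\in\Z\setminus A$,
$$p_A^n(x,y)=\chi_n(y-x)\,q_n(x,y)+o(n^{-1/2}).$$
\end{lem}

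\begin{proof}
Since we may replace $(S_n)$ and $A$ by $(-S_n)$ and $-A$, two cases suffice.

{\it Case $x\ge0\ge y$.} With $k=\lfloor n/2\rfloor$ we have, by (\ref{dual}),
$$p_A^n(x,y)=\sum_{z\notin A}p_A^k(x,z)\,\widehat p_A^{\,n-k}(y,z).$$
Use (\ref{crude}) to bound the second factor by $C(1+z_-)/n$ when $z\le0$, and the first factor by $C(1+z_+)/n$ when $z>0$. Since $x_-=y_+=0$, (\ref{h1}) gives
$$p_A^n(x,y)\le\frac Cn\Big[2+h_k^-(x)+\widehat h_{n-k}^{\,+}(y)\Big]\le\frac Cn\Big[2+2\rho(\sqrt n\,)\Big]=o(n^{-1/2}).$$

{\it Case $x,y>0$.} Fix $\delta>0$. If $y\le\delta\sqrt n$, then $p_A^n(x,y)$ and $q_n(x,y)$ are both at most $C\delta/\sqrt n$, by (\ref{crude}) and by $|\g_n'|\le C/n$ respectively.

If $y>\delta\sqrt n$, choose $y'\equiv y\pmod\nu$ with $-y-\nu<y'\le-y$. For large $n$ we have $y'\notin A$. Write the first entrance decomposition
$$p_A^n(x,z)=p^n(z-x)-E_x[\,p^{n-T}(z-S_T);\,T\le n]$$
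for $z=y$ and for $z=y'$. As $S_T$ lies in the finite set $A$, Lemma \ref{mirror} shows that the two expectations differ by $o(1/y)=o(n^{-1/2})$. Also $p_A^n(x,y')=o(n^{-1/2})$ by the first case. Subtracting, and then using (\ref{llt}), we get
\begin{align*}
p_A^n(x,y)&=p^n(y-x)-p^n(y'-x)+o(n^{-1/2})\\
&=\chi_n(y-x)\,q_n(x,y)+o(n^{-1/2})
\end{align*}
uniformly for $x>0$ and $y>\delta\sqrt n$. Since $\delta$ is arbitrary, the lemma is proved.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $0<\e<1/4$ and put $m=\lfloor\e n\rfloor$, $N=n-2m$,
$$\mu(z)=p_A^m(x,z),\qquad\widehat\mu(w)=\widehat p_A^{\,m}(y,w).$$
For $m\ge1$ both measures vanish on $A$, and by (\ref{dual})
\begin{equation}\label{three}
p_A^n(x,y)=\sum_{z,w}\mu(z)\,p_A^N(z,w)\,\widehat\mu(w).
\end{equation}
If $\mu(z)\widehat\mu(w)>0$, then $z-x\equiv y-w\equiv mb\pmod\nu$, so that $\chi_N(w-z)=\chi_n(y-x)$. By (\ref{tail}) the product of the total masses of $\mu$ and $\widehat\mu$ is at most $C\br x\br y/m$. Lemma \ref{reflect} and (\ref{q}) therefore give, for fixed $\e$,
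\begin{equation}\label{step}
p_A^n(x,y)=\chi_n(y-x)\sum_{z,w}\mu(z)\widehat\mu(w)\,(z_+w_++z_-w_-)\,\Phi_N(z,w)+o\bigg(\frac{\br x\br y}{n^{3/2}}\bigg).
\end{equation}

We now replace $\Phi_N(z,w)$ by $\Phi_n(x,y)$. Since $N\ge n/2$ and $m\le n$, (\ref{lip}) gives
$$|\Phi_N(z,w)-\Phi_n(x,y)|\le Cn^{-2}\big(|z-x|+|w-y|+\sqrt m\,\big).$$
By (\ref{h1}) and (\ref{tail}),
\begin{align*}
\sum_z\mu(z)|z|&=h_m^+(x)+h_m^-(x)\le C\br x,\\
\sum_z\mu(z)|z|\,|z-x|&\le E_x[(S_m-x)^2;T>m]+|x|\,E_x|S_m-x|\le C\br x\sqrt m ,
\end{align*}
and likewise for $\widehat\mu$ and $y$. As $z_+w_++z_-w_-\le|z||w|$, the replacement changes the sum in (\ref{step}) by at most $C\sqrt\e\,\br x\br y\,n^{-3/2}$, with $C$ independent of $\e$. After the replacement the sum is
$$\Phi_n(x,y)\Big[h_m^+(x)\,\widehat h_m^{\,+}(y)+h_m^-(x)\,\widehat h_m^{\,-}(y)\Big].$$
By (\ref{h2}) the bracket equals $\frac14\sigma^4\Gamma(x,y)+o(\br x\br y)$ uniformly in $x$ and $y$, while $\Phi_n\le Cn^{-3/2}$. Letting $n\to\infty$ and then $\e\to0$ proves (\ref{main}).
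\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (\ref{h3}) there is an integer $R$ such that $A\subset(-R,R)$ and
\begin{equation}\label{R}
g_A^\pm(z)\wedge\widehat g_A^{\,\pm}(z)\ge c\br z\qquad\text{for }\pm z\ge R .
\end{equation}
From (\ref{super}) we have $g_A^\pm(x)\ge p_A^k(x,z)\,g_A^\pm(z)$. Its dual version, with (\ref{dual}), reads $\widehat g_A^{\,\pm}(y)\ge p_A^{n-k}(z,y)\,\widehat g_A^{\,\pm}(z)$ for $y,z\notin A$. Consequently:
\begin{itemize}
\item[$(*)$] if a path contributing to $p_A^n(x,y)$ contains a site $z$ with $\pm z\ge R$, possibly as an endpoint, then $g_A^\pm(x)\,\widehat g_A^{\,\pm}(y)>0$.
\end{itemize}

Suppose that $\Gamma(x,y)=0$. By $(*)$ every contributing path stays in $(-R,R)$, so it never makes $2R$ consecutive positive steps. Hence
$$p_A^n(x,y)\le\big(1-P[X\ge1]^{2R}\big)^{\lfloor n/2R\rfloor},$$
which is the exponential bound in (i).

We next show that, for some $c_M>0$,
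\begin{equation}\label{lower}
\Gamma(x,y)\ge c_M\br x\br y\qquad\text{if }x,y\ge-M,\ y\notin A\text{ and }\Gamma(x,y)\ne0 .
\end{equation}
Only finitely many of these pairs have $x\vee y<R$, so we may suppose $x\vee y\ge R$. By irreducibility $\chi_n(y-x)=\nu$ for infinitely many $n$. Theorem \ref{thm2}, applied with $x$ and $y$ fixed, then shows that $p_A^n(x,y)>0$ for some $n$. By $(*)$ both $g_A^+(x)$ and $\widehat g_A^{\,+}(y)$ are positive. By (\ref{R}) the positive values of $g_A^+(z)/\br z$ and $\widehat g_A^{\,+}(z)/\br z$ for $z\ge-M$ are bounded away from zero, and (\ref{lower}) follows.

For $|x|\vee|y|\le M\sqrt n$ the quantity $n^{3/2}\Phi_n(x,y)=\Phi_1(x/\sqrt n,y/\sqrt n)$ is also bounded away from zero. So (\ref{main}) and (\ref{lower}) yield
\begin{equation}\label{ratio}
p_A^n(x,y)=\frac{\sigma^4}4\,\chi_n(y-x)\,\Gamma(x,y)\,\Phi_n(x,y)\{1+o(1)\}
\end{equation}
uniformly for $-M\le x,y\le M\sqrt n$ with $y\notin A$ and $\Gamma(x,y)\ne0$. (When $\chi_n(y-x)=0$, both sides vanish.)

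In the situation of (i) we have $xy/n\to0$, so (\ref{Phi}) and (\ref{llt}) give
$$\chi_n(y-x)\,\Phi_n(x,y)=\frac2{\sigma^2n}\,p^n(y-x)\{1+o(1)\},$$
and (\ref{ratio}) becomes (\ref{eq1}). In the situation of (ii) we have $\chi_n(y-x)=\nu$, and $\frac14\sigma^4\Gamma(x,y)=xy\{1+o(1)\}$ by (\ref{h3}). In view of (\ref{Phi}), (\ref{ratio}) then becomes (\ref{eq2}).
\end{proof}

{\sc Remark 3.} Let $y\in A$. The dual of the second line of (\ref{dual}) says that $\widehat\mu(w)=P_w[T=m,\,S_m=y]$ for $w\notin A$. The right side of (\ref{three}) is then $P_x[T=n,\,S_n=y]$, and the proof of Theorem \ref{thm2} shows that (\ref{main}) holds for this probability too. This gives the joint law of the time and place of entrance into $A$; compare \cite[Corollary 1]{U}.

\end{document}
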